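\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ow}{\overline{w}}
\newcommand{\uw}{\underline{w}}
\newcommand{\TT}{\widetilde{T}^K}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{assu}[theo]{Assumption}

\begin{document}

\title[Competition under random catastrophes: short proofs]
{Lotka--Volterra competition under random catastrophes: short proofs of the
trichotomy and of the averages after invasion}
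\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferragu, Marguet and Smadi showed that two averaged invasion fitnesses decide the
fate of two competitors exposed to Poissonian catastrophes, and they determined
the time averages of the underlying finite population after a mutant has invaded.
We give short, self-contained proofs of both results. The classification is read
from an integral identity that holds path by path. This removes a second moment
assumption and weakens the non-degeneracy condition of the bistable case. The
finite population is handled by one explicit Lyapunov function, with no branching
process and no approximation over times of order $\ln K$, where $K$ is the
carrying capacity.
\end{abstract}

\maketitle

\section{Introduction}

When a habitat is struck repeatedly by fires, floods or dilutions, the outcome of
competition depends on how fast each species grows and also on how well it
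withstands these events. Ferragu, Marguet and Smadi \cite{FMS} study this
question in a two-type logistic birth-and-death process. Catastrophes arrive at
rate $r$, and each spares an individual of type $i$ with a random probability
$\Theta^{(i)}$. In a large population the densities follow a Lotka--Volterra flow
interrupted by multiplicative jumps.

The main result of \cite{FMS} (Propositions 3.7 and 3.8 there) says that the
classical classification into coexistence, one-sided exclusion and bistability
remains true for this limit, provided the growth rates $a_i$ are changed into
$\bar a_i=a_i+r\E[\ln\Theta^{(i)}]$. Their Theorem 3.14 carries the resulting
time averages over to a finite population invaded by a single mutant. We prove
both statements by simpler means.

Classifications by invasion rates are known for discrete-time models
\cite{CE}, switched vector fields \cite{BL} and diffusions \cite{NY,HN}.
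Competitive systems with jumps were considered in \cite{BMYY}, and the one-type
equation is solved explicitly in \cite{PP}. Closest to our treatment of the
limit is the method of upper and lower time averages, which goes back at least
to Hallam and Ma \cite{HM}. It was applied to two competitors with Brownian
noise by Liu, Wang and Wu \cite{LWW}, and with L\'evy noise by Liu and Wang
\cite{LW}. Lemma~\ref{lem:avg} below is a version of their basic lemma. We claim
no novelty for it, nor for the idea of using it for coexistence and one-sided
exclusion. It replaces the comparison processes and the excursion estimates of
\cite{FMS}.

Our contribution concerns the two steps that this method leaves open. In the
bistable case, we eliminate one of the two integrated densities, as in
Volterra's classical exclusion argument (see \cite{HS}). This yields an explicit
condition on the catastrophes that forces one type out. We meet the condition
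with a burst of catastrophes followed by a quiet period, a device taken from
\cite[Lemma 4.3]{FMS}, and L\'evy's zero--one law finishes the proof.

In the finite population, the difficulty is to show that the resident density is
neither very small nor very large when the mutant becomes macroscopic. Bounds at
fixed times do not suffice, because the mutant grows fastest when the resident
is scarce. The proof in \cite{FMS} goes through an approximation of the resident
over times longer than $\ln K$ and couplings with branching processes in random
environment. We use instead a single superharmonic function. It is built from
products of powers of the population sizes, which are standard in persistence
theory \cite{HS,HN}. Its feature is that it changes sign, so that one optional
stopping inequality bounds both the probability of invasion and the resident
density. The limiting invasion probability and the invasion time
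\cite[Proposition 3.12, Corollary 3.13]{FMS} are separate results, which we
neither use nor reprove.

Section~\ref{sec:model} describes the model, Section~\ref{sec:results} states
the results and Section~\ref{sec:proofs} proves them. Beyond textbook
probability, the only result we quote is Kurtz's law of large numbers.

\section{Model}\label{sec:model}

Throughout, $\{i,j\}=\{1,2\}$ and $\|\cdot\|$ is the Euclidean norm. Fix
$\lambda_i,\mu_i,\beta_{ij}\ge0$ and $\beta_{ii},r>0$, and put
$a_i=\lambda_i-\mu_i$. Catastrophes occur at the points $T_1<T_2<\cdots$ of a
Poisson process of rate $r$. They carry independent marks
$(\Theta_k^{(1)},\Theta_k^{(2)})$, distributed as a pair
$(\Theta^{(1)},\Theta^{(2)})$ with values in $(0,1)^2$.

The population $\Gamma^{(K)}=(\Gamma^{(1,K)},\Gamma^{(2,K)})$ is a Markov chain
on $\N^2$, and $Z^{(K)}=\Gamma^{(K)}/K$. An individual of type $i$ gives birth
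at rate $\lambda_i$ and dies at rate
$\mu_i+\beta_{i1}Z^{(1,K)}+\beta_{i2}Z^{(2,K)}$. Given the marks, it survives
the $k$th catastrophe with probability $\Theta_k^{(i)}$, independently of the
others. The chain does not explode, since its birth rates are linear.

The limiting process $Z=(Z^{(1)},Z^{(2)})$ is defined by
\[
\frac{d}{dt}Z^{(i)}_t=Z^{(i)}_t\big(a_i-\beta_{i1}Z^{(1)}_t-\beta_{i2}Z^{(2)}_t\big)
\ \text{ between catastrophes},\qquad
Z^{(i)}_{T_k}=\Theta_k^{(i)}Z^{(i)}_{T_k-}.
\]
It depends continuously on $Z_0\in\R_+^2$, uniformly on bounded time intervals,
and $Z^{(i)}_t\le Z_0^{(i)}\vee(a_i/\beta_{ii})$. With
\[
L^{(i)}_t=a_it+\sum_{T_k\le t}\ln\Theta_k^{(i)},\qquad
I_t=\big(I_t^{(1)},I_t^{(2)}\big)=\int_0^tZ_s\,ds,
\]
the equations integrate to
\begin{equation}\label{eq:exp}
Z^{(i)}_t=Z^{(i)}_0\exp\big(L^{(i)}_t-\beta_{i1}I^{(1)}_t-\beta_{i2}I^{(2)}_t\big).
\end{equation}

\section{Results}\label{sec:results}

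\subsection{Large-population limit and invasion fitnesses}

We need the law of large numbers on bounded time intervals only (compare
\cite[Lemma 3.1]{FMS}).

\begin{lemma}\label{lem:lln}
Drive $Z^{(K)}$ and $Z$ by the same catastrophes. Start them from points
$\zeta_K$ and $\zeta_K'$, where $(\zeta_K)$ is bounded and
$\zeta_K-\zeta'_K\to0$. Then $\sup_{s\le t}\|Z^{(K)}_s-Z_s\|\to0$ in
probability, for every $t>0$.
\end{lemma}

In particular, the approximation is uniform over common starting points in a
bounded set. The averaged growth rates and invasion fitnesses are
\[
\bar a_i=a_i+r\E[\ln\Theta^{(i)}],\qquad
\ff_{ij}=\bar a_i-\frac{\beta_{ij}}{\beta_{jj}}\bar a_j .
\]
The standing assumption is the same as in \cite{FMS}.

\begin{assu}
Both $\bar a_1$ and $\bar a_2$ are positive.
\end{assu}

It implies that $a_i,\lambda_i>0$ and that $\ln\Theta^{(i)}$ is integrable. By
the strong law of large numbers,
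\begin{equation}\label{eq:slln}
L^{(i)}_t/t\longrightarrow\bar a_i\quad\text{almost surely},\qquad i=1,2.
\end{equation}

\subsection{Long-time behaviour of the limit}\label{sec:limit}

Let $\Delta=\beta_{11}\beta_{22}-\beta_{12}\beta_{21}$. If the two fitnesses
have the same strict sign, then $\Delta$ has that sign too. When they are
positive, the system $\beta_{i1}w_1+\beta_{i2}w_2=\bar a_i$, $i=1,2$, has the
unique solution
$z_\infty=(\beta_{22}\ff_{12},\beta_{11}\ff_{21})/\Delta\in(0,\infty)^2$.
Introduce the events
\[
\mathcal W_i=\Big\{\frac{I^{(i)}_t}{t}\to\frac{\bar a_i}{\beta_{ii}}
\ \text{ and }\ \frac{\ln Z^{(j)}_t}{t}\to\ff_{ji}\ \text{ as }t\to\infty\Big\}.
\]
If $\ff_{ji}<0$, then on $\mathcal W_i$ type $i$ wins: $Z^{(j)}_t$ and
$I^{(j)}_t/t$ tend to $0$, and $Z^{(i)}_t$ does not.

\begin{theo}\label{th:limit}
Let $Z_0\in(0,\infty)^2$.
\begin{enumerate}
\item If $\ff_{12}>0$ and $\ff_{21}>0$, then $I_t/t\to z_\infty$ almost surely.
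In particular neither density tends to $0$.
\item If $\ff_{ij}>0>\ff_{ji}$, then $\P(\mathcal W_i)=1$.
\item If $\ff_{12}<0$, $\ff_{21}<0$ and
\begin{equation}\label{ND}\tag{ND}
\P\big(a_2\ln\Theta^{(1)}\neq a_1\ln\Theta^{(2)}\big)>0,
\end{equation}
then almost surely exactly one of $\mathcal W_1$ and $\mathcal W_2$ occurs.
\end{enumerate}
In cases (1) and (2), almost surely, the convergence of $I_t/t$ is uniform over
$Z_0$ in compact subsets of $(0,\infty)^2$.
\end{theo}

\begin{rem}
This contains Propositions 3.7 and 3.8 of \cite{FMS}, without the hypothesis
$\E[(\ln\Theta^{(i)})^2]<\infty$ of the latter. Their condition
$a_1/a_2\ne\bar a_1/\bar a_2$ for the bistable case says that the two sides in
\eqref{ND} have different means, so it implies \eqref{ND}. That condition is not
repeated in their Proposition 3.8, but some such condition is needed there too.
Indeed, take $a_1=a_2$, $\Theta^{(1)}=\Theta^{(2)}$, $\beta_{ii}=1$,
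$\beta_{ij}=2$ and $Z_0^{(1)}=Z_0^{(2)}$. Both fitnesses are negative, yet
$Z^{(1)}\equiv Z^{(2)}$, and Lemma~\ref{lem:avg} shows that both time averages
tend to $\bar a_1/3>0$.
\end{rem}

\subsection{A single mutant in a resident population}\label{sec:mutant}

Fix $C>0$ and let $\Gamma^{(K)}_0=(\lfloor CK\rfloor,1)$. For $z>0$, put
$\TT_z=\inf\{t\ge0:\Gamma^{(2,K)}_t=\lceil zK\rceil\}$. We use the moment
condition of \cite{FMS},
\begin{equation}\label{H}\tag{H}
\E\big[(\Theta^{(1)})^{-p_0}\big]<\infty\quad\text{for some }p_0\in(0,1].
\end{equation}
The key estimate is the following.

\begin{prop}\label{prop:tight}
Assume \eqref{H} and $\ff_{21}>0$. For every small enough $\eps>0$, we have
$\P(\TT_\eps<\infty)>0$ for large $K$, and
\[
\lim_{R\to\infty}\limsup_{K\to\infty}
\P\Big(Z^{(1,K)}_{\TT_\eps}\notin[1/R,R]\ \Big|\ \TT_\eps<\infty\Big)=0 .
\]
\end{prop}

It leads to Theorem 3.14 of \cite{FMS}, whose first part is stated there under
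\eqref{H} and $\ff_{21}<0$.

\begin{theo}\label{th:mutant}
\leavevmode
\begin{enumerate}
\item Let $Z_0=(C,0)$. For each $t>0$,
$t^{-1}\int_0^tZ^{(K)}_s\,ds\to I_t/t$ in probability as $K\to\infty$.
Moreover $I_t/t\to(\bar a_1/\beta_{11},0)$ almost surely as $t\to\infty$.
\item Assume \eqref{H} and $\ff_{21}>0$. Let $\zz=(\zz_1,\zz_2)$ be $z_\infty$
if $\ff_{12}>0$, and $(0,\bar a_2/\beta_{22})$ if $\ff_{12}<0$. Let
$z\in(0,\zz_2)$. Then $\P(\TT_z<\infty)>0$ for large $K$ and, for every $\eta>0$,
\[
\lim_{t\to\infty}\limsup_{K\to\infty}
\P\Big(\Big\|\frac1t\int_0^tZ^{(K)}_{\TT_z+s}\,ds-\zz\Big\|>\eta
\ \Big|\ \TT_z<\infty\Big)=0 .
\]
\end{enumerate}
\end{theo}

\section{Proofs}\label{sec:proofs}

\subsection{The large-population limit}

We use Kurtz's theorem \cite[Chapter 11, Theorem 2.1]{EK} in the following form.
Consider a chain with finitely many jumps $\ell/K$, occurring at rates
$Kb_\ell(\cdot)$ with $b_\ell$ locally Lipschitz. Suppose that its initial state
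tends in probability to a point from which $\dot w=\sum_\ell\ell\,b_\ell(w)$ has
a global solution. Then the chain converges to this solution in probability,
uniformly on bounded time intervals.

\begin{proof}[Proof of Lemma \ref{lem:lln}]
By extracting subsequences and using the continuity of $Z$ in $Z_0$, we may
assume that $\zeta_K'$ is constant. Condition on the catastrophes, of which
finitely many fall in $[0,t]$. Kurtz's theorem propagates the convergence from
each catastrophe to the next. The convergence also passes through a catastrophe,
because $\mathrm{Bin}(m,\theta)/K$ has mean $\theta m/K$ and variance at most
$m/K^2$. Induction gives the conditional statement, and dominated convergence
removes the conditioning.
\end{proof}

\subsection{Proofs for Section \ref{sec:limit}}

\subsubsection{Coexistence and one-sided exclusion}

Fix a realisation of the catastrophes for which \eqref{eq:slln} holds, and a
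compact set $D\subset(0,\infty)^2$. Let
\[
\ow_i=\limsup_{t\to\infty}\sup_{Z_0\in D}\frac{I^{(i)}_t}{t},\qquad
\uw_i=\liminf_{t\to\infty}\inf_{Z_0\in D}\frac{I^{(i)}_t}{t}.
\]
These numbers are finite, because $Z$ is bounded uniformly over $Z_0\in D$.

\begin{lemma}\label{lem:avg}
We have
$\ \beta_{ii}\ow_i\le(\bar a_i-\beta_{ij}\uw_j)^+\ $ and
$\ \beta_{ii}\uw_i\ge(\bar a_i-\beta_{ij}\ow_j)^+$.
\end{lemma}

\begin{proof}
Multiply \eqref{eq:exp} by $\beta_{ii}\exp(\beta_{ii}I^{(i)}_t)$ and integrate:
\begin{equation}\label{eq:int}
\exp\big(\beta_{ii}I^{(i)}_t\big)
=1+\beta_{ii}Z^{(i)}_0\int_0^t\exp\big(L^{(i)}_s-\beta_{ij}I^{(j)}_s\big)\,ds .
\end{equation}
For each $\xi>0$ there is $c<\infty$ such that, for all $s\ge0$ and $Z_0\in D$,
\[
(\bar a_i-\beta_{ij}\ow_j-\xi)s-c\le L^{(i)}_s-\beta_{ij}I^{(j)}_s
\le(\bar a_i-\beta_{ij}\uw_j+\xi)s+c .
\]
Insert these bounds in \eqref{eq:int}, use that
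$t^{-1}\ln(1+c'\int_0^te^{\alpha s}ds)\to\alpha^+$ for all $c'>0$ and
$\alpha\in\R$, and let $\xi\to0$.
\end{proof}

If $\ow_j=0$, the lemma gives $\uw_i=\ow_i=\bar a_i/\beta_{ii}$, and then
\eqref{eq:exp} gives $t^{-1}\ln Z^{(j)}_t\to\ff_{ji}$. Thus
\begin{equation}\label{eq:win}
\ow_j=0\quad\Longrightarrow\quad
\mathcal W_i\text{ holds, and }I_t/t\text{ converges uniformly over }D.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:limit}(1)]
The lemma gives $\ow_j\le\bar a_j/\beta_{jj}$, so
$\bar a_i-\beta_{ij}\ow_j\ge\ff_{ij}>0$ and the positive parts can be dropped.
Subtracting the two inequalities, we get
$\beta_{ii}(\ow_i-\uw_i)\le\beta_{ij}(\ow_j-\uw_j)$ for $i=1,2$. Since
$\Delta>0$, both differences vanish. The inequalities then reduce to the linear
system that defines $z_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:limit}(2)]
Suppose that $\ow_j>0$. The lemma gives
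\[
\beta_{ji}\uw_i+\beta_{jj}\ow_j\le\bar a_j,\qquad
\beta_{ii}\uw_i+\beta_{ij}\ow_j\ge\bar a_i .
\]
Multiply the first inequality by $\bar a_i$ and the second by $\bar a_j$, and
subtract. This yields $\beta_{jj}\ff_{ij}\ow_j\le\beta_{ii}\ff_{ji}\uw_i$, where
the left side is positive and the right side is not. Hence $\ow_j=0$, and
\eqref{eq:win} applies.
\end{proof}

\subsubsection{The bistable case}

\begin{proof}[Proof of Theorem \ref{th:limit}(3)]
By \eqref{ND}, after exchanging the types if necessary, there are $0<u<v$ such
that
\begin{equation}\label{eq:marks}
\Theta^{(1)}\ge e^{-a_1u}\quad\text{and}\quad\Theta^{(2)}\le e^{-a_2v}
\end{equation}
hold together with positive probability. Choose $R$ larger than
$a_i/\beta_{ii}$ and $Z_0^{(i)}$ for $i=1,2$, so that $Z$ stays in $(0,R]^2$.
We claim that, for every $\eta\in(0,R)$,
\begin{equation}\label{eq:claim}
\inf\big\{\P_\zeta(Z^{(2)}_t\to0):\ \zeta\in[\eta,R]\times(0,R]\big\}>0,
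\end{equation}
where $\P_\zeta$ refers to the process started at $\zeta$.

Put $\gamma=\beta_{21}/\beta_{11}$, $c=-\Delta/\beta_{11}$ and
$\Lambda=L^{(2)}-\gamma L^{(1)}$. Here $\gamma,c>0$, and $\Lambda$ is a L\'evy
process with $\Lambda_t/t\to\ff_{21}<0$. Eliminating $I^{(1)}$ from
\eqref{eq:exp} gives, for $\zeta$ as in \eqref{eq:claim},
\[
Z^{(2)}_t=\zeta_2\big(Z^{(1)}_t/\zeta_1\big)^\gamma e^{\Lambda_t+cI^{(2)}_t}
\le b\,e^{\Lambda_t+cI^{(2)}_t},\qquad b=R(R/\eta)^\gamma .
\]
In other words $-\frac{d}{dt}\exp(-cI^{(2)}_t)\le bc\,e^{\Lambda_t}$. So if
\begin{equation}\label{eq:crit}
bc\int_T^\infty e^{\Lambda_t}\,dt<\exp\big(-cI^{(2)}_T\big)
\end{equation}
for some $T$, then $I^{(2)}$ is bounded, and $Z^{(2)}_t=O(e^{\Lambda_t})\to0$.

Take an integer $k\ge1/v$ and $T=kv$. Let $A_k$ be the event that $[0,T]$
contains exactly $k$ catastrophes, all in $[0,1]$ and all with marks satisfying
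\eqref{eq:marks}. It has positive probability. On $A_k$ we have
$L^{(2)}_t\le a_2$ on $[0,1]$, $L^{(2)}_t\le a_2(t-T)$ on $[1,T]$, and
$L^{(1)}_T\ge a_1k(v-u)$. Since $Z^{(2)}\le R\exp(L^{(2)})$, it follows that
\[
I^{(2)}_T\le R\,(e^{a_2}+1/a_2)\qquad\text{and}\qquad
\Lambda_T\le-\gamma a_1k(v-u).
\]
The first bound does not depend on $k$, and the second tends to $-\infty$. The
variable $\int_T^\infty e^{\Lambda_t-\Lambda_T}dt$ is almost surely finite, is
independent of $A_k$, and has a law that does not depend on $k$. Hence for one
large $k$, the same for all $\zeta$, \eqref{eq:crit} has probability at least
$\P(A_k)/2$. This proves \eqref{eq:claim}.

By the Markov property and L\'evy's zero--one law,
$\P_{Z_n}(Z^{(2)}_t\to0)$ converges almost surely to the indicator of
$\{Z^{(2)}_t\to0\}$ as the integer $n$ tends to infinity. Suppose that
$Z^{(1)}_t$ does not tend to $0$. As
$Z^{(1)}_t\le e^{a_1}Z^{(1)}_{\lfloor t\rfloor}$, there is then $\eta>0$ with
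$Z^{(1)}_n\ge\eta$ for infinitely many $n$, and \eqref{eq:claim} forces the
indicator to be $1$. So almost surely one of the densities tends to $0$, and
\eqref{eq:win} with $D=\{Z_0\}$ shows that $\mathcal W_1\cup\mathcal W_2$
occurs. These two events are disjoint.
\end{proof}

\subsection{Proofs for Section \ref{sec:mutant}}

\subsubsection{A Lyapunov function}

Assume \eqref{H} and $\ff_{21}>0$, and let again $\gamma=\beta_{21}/\beta_{11}$,
which may now be $0$. Write $\LL$ for the generator of $\Gamma^{(K)}$. To a
state $(m,n)$ we associate
\[
x=(m+1)/K,\qquad y=n/K .
\]
Fix a compact interval $J\subset(0,\infty)$ whose interior contains $C$ and
$a_1/\beta_{11}$. No constant below depends on $K$.

\begin{lemma}\label{lem:lyap}
For every small enough $\eps>0$, there are constants $0<q<p\le1$ and $B,M\ge1$,
and a continuous function $h:(0,\infty)\to\R$, with the following properties.
\begin{enumerate}
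\item[(a)] $h(x)\sim x^{-p}$ as $x\to0$, $h(x)\to\infty$ as $x\to\infty$, and
$h\le-1$ on $J$.
\item[(b)] The function $H(m,n)=n^qh(x)+B\ind_{\{n\ge1\}}$ satisfies $\LL H\le0$
on $\mathcal O_K=\{m\ge M,\ 1\le n<\eps K\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi(p)=pa_1-r(\E[(\Theta^{(1)})^{-p}]-1)$. By \eqref{H} and dominated
convergence, $\Psi(p)/p\to\bar a_1$ as $p\downarrow0$. As in \cite{FMS}, fix
$p\in(0,p_0]$ with $\Psi:=\Psi(p)>0$. Then take $q\in(0,p)$ and $\eps\in(0,1]$
so small that
\[
q\gamma<p,\qquad q\lambda_2+p\beta_{12}\eps\le\Psi/2,\qquad
\beta_{22}\eps<\ff_{21}.
\]
Set $\phi(x)=x^{-p}+x$ and $\psi(x)=x^{-q\gamma}$. Then $\psi\le\phi$, and
$\psi/\phi\to0$ at $0$ and at $\infty$. We shall take $h=\phi-A\psi$ with $A$
large.

Let $F_u=x^un^q$ with $|u|\le1$, and let $m\ge1$ and $1\le n<\eps K$. By
Taylor's formula, $\LL F_u/F_u$ is the sum of the three terms
\begin{align*}
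&u(a_1-\beta_{11}x-\beta_{12}y)+O\big((1+x)/m\big)
&&\text{(resident births and deaths)},\\
&q(a_2-\beta_{21}x-\beta_{22}y)+O\big((1+x)/(m\wedge n)\big)
&&\text{(mutant births and deaths)},\\
&r\big(\E[U^uV^q]-1\big)&&\text{(catastrophes)}.
\end{align*}
Here $U=(m'+1)/(m+1)\le1$ and $V=n'/n\le1$, where $(m',n')$ is the state after a
catastrophe. By concavity of $n\mapsto n^q$, the second term is also at most
$q\lambda_2$.

\smallskip\noindent\emph{Upper bound for $u=-p$ and $u=1$.}
Summing the binomial law gives
\[
\E[U^{-1}\mid\Theta^{(1)}]=\frac{1-(1-\Theta^{(1)})^{m+1}}{\Theta^{(1)}}
\le\frac1{\Theta^{(1)}},
\]
so $\E[U^{-p}]\le\E[(\Theta^{(1)})^{-p}]$ by Jensen's inequality. Therefore
\[
\frac{\LL F_{-p}}{F_{-p}}\le-\frac\Psi2+p\beta_{11}x+O\Big(\frac{1+x}m\Big),
\qquad
\frac{\LL F_1}{F_1}\le a_1+q\lambda_2-\beta_{11}x+O\Big(\frac{1+x}m\Big).
\]
For $m$ larger than some $M_0$, we get
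$\LL(n^q\phi)\le n^q\big(-\frac\Psi4x^{-p}-\frac{\beta_{11}}2x^2+O(x^{1-p}+x)\big)$.
Hence there are $c_1,c_2>0$ such that
\begin{equation}\label{eq:up}
\LL(n^q\phi)\le n^q\big(c_1-2c_2(1+x)\phi(x)\big)\qquad\text{for }m\ge M_0 .
\end{equation}

\smallskip\noindent\emph{Lower bound for $u=-q\gamma$.}
The law of $(U,V)$ does not involve $K$, and it tends to that of
$(\Theta^{(1)},\Theta^{(2)})$ as $m\wedge n\to\infty$. By Fatou's lemma and
$e^s\ge1+s$,
\[
\liminf_{m\wedge n\to\infty}\E[U^{-q\gamma}V^q]
\ge1+q\,\E[\ln\Theta^{(2)}-\gamma\ln\Theta^{(1)}].
\]
The multiples of $x$ in the main parts of the first two terms cancel, because
$\gamma\beta_{11}=\beta_{21}$. Also $\bar a_2-\gamma\bar a_1=\ff_{21}$. With
$c_3=q(\ff_{21}-\beta_{22}\eps)>0$, we obtain
\begin{equation}\label{eq:low}
\LL(n^q\psi)\ge n^q\psi(x)\big(c_3-(1+x)\,\omega(m\wedge n)\big)
\end{equation}
for some bounded non-increasing function $\omega$ that tends to $0$ at infinity.

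\smallskip\noindent\emph{Choice of the constants.}
Outside a compact subset of $(0,\infty)$ we have $c_1\le c_2(1+x)\phi$. So we
can choose $A>0$ such that $c_1\le c_2(1+x)\phi+Ac_3\psi$ everywhere and
$h=\phi-A\psi\le-1$ on $J$. Then (a) holds, and \eqref{eq:up} and \eqref{eq:low}
give
\[
\LL(n^qh)\le n^q(1+x)\big(A\,\omega(m\wedge n)\psi(x)-c_2\phi(x)\big)
\qquad\text{for }m\ge M_0 .
\]
Choose an integer $M\ge M_0$ with $A\omega(M)\le c_2$. On $\mathcal O_K$, the
right side is non-positive if $n\ge M$. If $n<M$, it is bounded above by a
constant, since it is negative for $x$ outside a fixed compact subset of
$(0,\infty)$. Finally, a catastrophe may kill all the mutants, so that
$\LL\ind_{\{n\ge1\}}\le-r\E[(1-\Theta^{(2)})^n]<0$. A large $B$ thus gives (b).
\end{proof}

\subsubsection{The resident at the time of invasion}

\begin{proof}[Proof of Proposition \ref{prop:tight}]
We keep the notation of Lemma~\ref{lem:lyap} and take $K$ large. Let
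$n_K=\lceil\eps K\rceil$, and let $\tau$ be the exit time from $\mathcal O_K$.
It is almost surely finite, as each catastrophe before $\tau$ kills all the
mutants with probability at least $\E[(1-\Theta^{(2)})^{n_K}]$. Put
\[
X=(\Gamma^{(1,K)}_\tau+1)/K,\qquad S=\{\Gamma^{(2,K)}_\tau=n_K\},\qquad
S'=\{\Gamma^{(1,K)}_\tau<M,\ \Gamma^{(2,K)}_\tau\ge1\}.
\]
The events $S$ and $S'$ are disjoint. Outside their union the mutant is extinct
at time $\tau$, and $H(\Gamma^{(K)}_\tau)=0$. On $S'$ we have $X\le M/K$, so
$H(\Gamma^{(K)}_\tau)\ge c_4K^p$ for some $c_4>0$, by (a). By (b),
$H(\Gamma^{(K)}_{t\wedge\tau})$ is a local supermartingale, and it is bounded
below because $b:=-\inf h\in[1,\infty)$. Fatou's lemma therefore gives, for any
initial state in $\mathcal O_K$,
\begin{equation}\label{eq:stop}
n_K^q\,\E[h(X)\ind_S]+c_4K^p\,\P(S')\le H(\Gamma^{(K)}_0).
\end{equation}
We apply this inequality twice.

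First, fix an integer $N$ with $N^q\ge B+1$. At a state with $n=N$ and $x\in J$
we have $H\le-1$, so from such a state \eqref{eq:stop} gives
$n_K^q\P(S)\ge1/b$. Let us check that, from $(\lfloor CK\rfloor,1)$, such a
state is reached before $\tau$ with probability bounded away from $0$. While
$x\in J$ and $1\le n<N$, the chain is in $\mathcal O_K$, the total birth rate of
the mutants is at least $\lambda_2$, and their total death rate is at most a
constant $\nu$. We may thus construct the chain with two Poisson clocks of rates
$\lambda_2$ and $\nu$, independent of each other and of the catastrophes, so
that in this region every ring of the first is a mutant birth and every mutant
death is a ring of the second. With a fixed positive probability, during $[0,1]$
the first clock rings at least $N$ times, the second never rings, and there is
no catastrophe. On this event $n$ reaches $N$ as required, unless $x$ leaves $J$
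during $[0,1]$. By Lemma~\ref{lem:lln} the probability of this exception tends
to $0$, because the logistic flow started at $C$ stays between $C$ and
$a_1/\beta_{11}$. The strong Markov property now gives, from
$(\lfloor CK\rfloor,1)$,
\[
n_K^q\,\P(S)\ge c_5>0 .
\]

Second, $H(\lfloor CK\rfloor,1)\le B$. Dividing \eqref{eq:stop} by
$n_K^q\P(S)$, we find
\[
\E[h(X)\mid S]+c_4\,\frac{K^p}{n_K^q}\,\frac{\P(S')}{\P(S)}\le\frac B{c_5}.
\]
Since $h\ge-b$ and $p>q$, this shows that $\P(S')/\P(S)\to0$. Since $h$ tends to
infinity at both ends, Markov's inequality for $h+b$ shows that the laws of $X$
given $S$ are tight in $(0,\infty)$. The proposition follows, because
$S\subset\{\TT_\eps<\infty\}\subset S\cup S'$ and
$Z^{(1,K)}_{\TT_\eps}=X-1/K$ on $S$.
\end{proof}

\subsubsection{Time averages after invasion}

\begin{proof}[Proof of Theorem \ref{th:mutant}]
Part (1) follows from Lemma~\ref{lem:lln}, and from \eqref{eq:slln} and
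\eqref{eq:int} with $I^{(2)}\equiv0$.

For part (2), take $\eps<z$ as in Proposition~\ref{prop:tight}, and
$0<\xi<\eta\wedge(\zz_2-z)$. Write $\sigma=\TT_\eps$ and
$Q_K=\P(\,\cdot\mid\sigma<\infty)$. On $\{\sigma<\infty\}$, put
$Y_u=\int_0^uZ^{(K)}_{\sigma+s}\,ds$. For $t\ge1$, let
\[
G_{K,t}=\big\{\sigma<\infty,\ \ \|Y_u/u-\zz\|\le\xi
\text{ for all }u\in[\sqrt t,2t]\big\}.
\]
With $D=[1/R,R]\times[\eps,2\eps]$, the strong Markov property and
Lemma~\ref{lem:lln} give
\[
\limsup_{K\to\infty}Q_K(G_{K,t}^c)\le
\limsup_{K\to\infty}Q_K\big(Z^{(K)}_\sigma\notin D\big)
+\P\Big(\sup_{Z_0\in D}\ \sup_{u\ge\sqrt t}\|I_u/u-\zz\|>\xi/2\Big).
\]
The last term tends to $0$ as $t\to\infty$, by the uniformity in
Theorem~\ref{th:limit}. The first term on the right tends to $0$ as
$R\to\infty$, by Proposition~\ref{prop:tight}. Hence
\begin{equation}\label{eq:good}
\lim_{t\to\infty}\limsup_{K\to\infty}Q_K(G_{K,t}^c)=0 .
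\end{equation}

On $G_{K,t}$, the mean mutant density over $[\sigma,\sigma+\sqrt t]$ exceeds
$z$. As the mutant population increases by unit steps, $d=\TT_z-\sigma$ lies in
$[0,\sqrt t]$. Then $d+t\in[\sqrt t,2t]$ and
$\|Y_d\|\le\|Y_{\sqrt t}\|\le(\|\zz\|+\xi)\sqrt t$, so
\[
\Big\|\frac1t\int_0^tZ^{(K)}_{\TT_z+s}\,ds-\zz\Big\|
=\Big\|\frac{Y_{d+t}-Y_d}{t}-\zz\Big\|
\le\xi+\frac{2(\|\zz\|+\xi)}{\sqrt t}.
\]
This is less than $\eta$ for large $t$. Finally,
$G_{K,t}\subset\{\TT_z<\infty\}\subset\{\sigma<\infty\}$. By \eqref{eq:good},
the middle event therefore has positive probability for large $K$. Moreover
$\P(G_{K,t}\mid\TT_z<\infty)\ge Q_K(G_{K,t})$, and \eqref{eq:good} completes the
proof.
\end{proof}

\end{document}
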